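\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qm}{\widetilde{M}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\T}{\mathcal{T}}

\title{Short proofs of extremality for\\ two families of Drinfeld quasi-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction.}

This note is concerned with two questions studied by Bosser and Pellarin in \cite{BP2}.
\begin{enumerate}
\item How fast can a Drinfeld quasi-modular form of given weight and depth vanish at infinity?
\item How many of its own hyperderivatives can such a form divide?
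\end{enumerate}
Their principal answers are Theorems 1.2, 1.3, 1.4 and 1.6 of \cite{BP2}. We give shorter proofs of all four, with no additional hypothesis and without assuming any result of that paper. The main new tool is a congruence which reduces the second question to the first. It also settles, for $q\geq 3$, a case left open in \cite{BP2}.

\subsection{The classical framework.}

Extremal forms in $\CC[E_2,E_4,E_6]$ were introduced by Kaneko and Koike \cite{KK}. In that ring, the link between the two questions is easy to see. Let $f$ have weight $w$, depth $l$ and order $\nu$ at infinity, and suppose that $f$ divides $Df=(2\pi i)^{-1}df/dz$. Then $Df=cE_2f$ for a constant $c$. The first Fourier coefficient gives $c=\nu$, and the highest power of $E_2$ gives $c=(w-l)/12$. Hence
$$12\,\nu=w-l.$$
(See \cite[Chapter 10, Lemma 5.2]{NP} for the classification of such $f$.) We shall see that in characteristic $p$ this equality survives as a congruence modulo a power of $p$.

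\subsection{The drinfeldian framework: the results.}

Let $q=p^e$, let $A=\FF_q[\theta]$, and let $C$ be the completion of an algebraic closure of $\FF_q((1/\theta))$. Let $e_{\mathcal C}$ be the Carlitz exponential, $\tpi$ its fundamental period, and $u(z)=1/e_{\mathcal C}(\tpi z)$ the parameter at infinity of $\Omega=C\setminus\FF_q((1/\theta))$. Put $[k]=\theta^{q^k}-\theta$ and $L_k=[1]\cdots[k]$ for $k\geq1$, and $L_0=1$.

Gekeler's functions $E,g,h$ have weights $2,q-1,q+1$ and types $1,0,1$ modulo $q-1$. They generate a polynomial ring $\qm=C[E,g,h]$, which $u$-expansion embeds in $C[[u]]$ (see \cite{Ge} and \cite[Theorem 1]{BP1}). We write $\nu_\infty$ for the $u$-adic valuation and $\Delta=-h^{q-1}$.

By a \emph{form} we mean a non-zero $f\in\qm$ which is homogeneous for weight and type. Its \emph{depth} $l$ is its degree in $E$, and it is \emph{modular} if $l=0$. If its weight is $w$, its \emph{degree} is $d(f)=w-l$. The degree is additive on products, and positive unless $f$ is constant. The forms of weight $w$, type $m$ and depth $\leq l$ make up, with $0$, a vector space $\qm^{\leq l}_{w,m}$.

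\subsubsection{First part: extremality.}

A form of weight $w$, type $m$ and depth $l$ is \emph{extremal} if it maximises $\nu_\infty$ on $\qm^{\leq l}_{w,m}\setminus\{0\}$. The first family of \cite{BP2} is given by $x_0=-E$, $x_1=-Eg-h$ and
\begin{equation}\label{rec}
x_{k+2}=g^{q^{k+1}}x_{k+1}-[k+1]\Delta^{q^k}x_k,\qquad k\geq0.
\end{equation}
The second is
$$\xi_k=[k]^qx_{k-1}^qx_{k+1}-[k+1]x_k^{q+1},\qquad k\geq0,$$
where for $k=0$ the factor $[k]^qx_{k-1}^q$ stands for $-h$. Thus $x_k\in\qm^{\leq1}_{q^k+1,1}$ and $\xi_k\in\qm^{\leq q+1}_{(q+1)(q^k+1),2}$.

\begin{Theorem}[{\cite[Theorem 1.2]{BP2}}]\label{T1}
Each $x_k$ is extremal.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.3]{BP2}}]\label{T2}
If $q\geq3$, each $\xi_k$ is extremal.
\end{Theorem}

\begin{Theorem}[{cf. \cite[Theorem 1.4]{BP2}}]\label{T3}
A form $f$ of weight $w$ and depth $l\leq q^2$ satisfies
$$\nu_\infty(f)\leq(ql+1)(w-l)\leq(q^3+1)(w-l).$$
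\end{Theorem}

For Theorem \ref{T1} we use one linear combination, and no irreducibility statement. For the other two we keep the resultant argument of \cite{BP2}, which needs $\xi_k$ to be irreducible. There, irreducibility is obtained from an auxiliary multiplicity estimate in depth $\leq q$ and a study of the coefficients of $\xi_k$. Here it comes from Eisenstein's criterion.

\subsubsection{Second part: differential properties.}

The hyperderivatives $D_n$ are defined by
$$f(z-X/\tpi)=\sum_{n\geq0}(D_nf)(z)X^n.$$
They map $\qm^{\leq l}_{w,m}$ to $\qm^{\leq l+n}_{w+2n,m+n}$ \cite[Theorem 2]{BP1}.

\begin{Definition}
The \emph{differential exponent} $\epsilon_D(f)$ of a form $f$ is the least $j\geq0$ such that $f$ does not divide $D_{p^j}f$ in $\qm$, or $\infty$ if there is none. The form is \emph{differentially extremal} if its exponent is the largest finite one among the forms of the same weight, type and depth.
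\end{Definition}

\begin{Theorem}[{\cite[Theorem 1.6]{BP2}}]\label{T4}
Each $x_k$ is differentially extremal, with $\epsilon_D(x_k)=(k+1)e$. Every form of the same weight, type and depth which is not proportional to $x_k$ has a smaller exponent.
\end{Theorem}

This is the result with the longest proof in \cite{BP2}. That proof uses a theorem of Cornelissen on the factorisation of Eisenstein series, a rationality lemma, higher Serre operators and an algorithm for hyperderivatives, and it splits according to the parity of $k$. We replace all of this with the implication
\begin{equation}\label{cong}
\epsilon_D(f)\geq r\quad\Longrightarrow\quad(q+1)\,\nu_\infty(f)\equiv d(f)\pmod{p^r}.
\end{equation}
A competitor of $x_k$ is forced by (\ref{cong}) to vanish to order at least $q^k$, and Theorem \ref{T1} then identifies it. The same reasoning gives the next statement, which is proposed in \cite[Sections 1.2.4 and 3.2]{BP2} on numerical evidence. We know of no earlier proof.

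\begin{Theorem}\label{T5}
For all $q$ and $k$ we have $\epsilon_D(\xi_k)=(k+2)e$. If $q\geq3$, then $\xi_k$ is differentially extremal.
\end{Theorem}

\subsubsection{Third part: differential tools.}

We need two general facts about hyperderivatives: the value of the leading coefficient of $D_nf$, and the divisibility of $D_nh$ by $h$. Both are known from \cite{BP1}. They are reproved in Section \ref{tools}, which is independent of Sections \ref{order} and \ref{diff}.

\subsubsection{Final remarks.}

The series (\ref{Aexp}) for $x_k$ is due to Pellarin \cite{P2}; we derive it directly. The identity (\ref{xi}) and the computation of $\nu_\infty(\xi_k)$ follow \cite[Section 2.2]{BP2}. The idea of dividing a form by a power of $h$ in order to kill its first hyperderivatives comes from \cite[Section 5]{BP1} and \cite[Proposition 3.2]{BP2}. What we add is that the right power can be read off from $d(f)$. This gives (\ref{cong}), and it also makes the proof short.

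Estimates in arbitrary depth, with larger constants and for large weights, are proved in \cite{P1} by a transcendence construction. The two families are extended to a double sequence in \cite{BP3}. Neither paper is used here. As in \cite{BP2}, the extremality of $\xi_k$ for $q=2$ is not decided.

\section{Order of vanishing and extremality.}\label{order}

We take the following standard facts from \cite[Sections 5, 6, 8--10]{Ge}. First,
$$g\in1+u^{q-1}C[[u^{q-1}]],\qquad E,\,-h\in u+u^qC[[u^{q-1}]],$$
$$D_1g=-Eg-h,\qquad D_1h=Eh.$$
Next, $u(z)=\tpi^{-1}\sum_{b\in A}(z+b)^{-1}$ and $E=\sum_{a\text{ monic}}a\,u(az)$, where $u(az)$ is a power series in $u$ of order $q^{\deg a}$. Finally, put $g_0=1$ and
$$g_k=(-1)^{k+1}\tpi^{1-q^k}L_k\sum_{(a,b)\in A^2\setminus\{0\}}(az+b)^{1-q^k},\qquad k\geq1.$$
Then $g_1=g$, and the sequence $(g_k)$ satisfies the recursion (\ref{rec}) \cite[Proposition 6.9]{Ge}. In particular $g_k$ is modular of weight $q^k-1$, with constant term $1$.

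The expansions above show that $\nu_\infty(f)\equiv m\pmod{q-1}$ for a form $f$ of type $m$. Also, distinct monomials $g^ih^j$ of the same weight have distinct orders $j$. So a non-zero $\rho\in C[g,h]$ of weight $w$ is divisible by $h^{\nu_\infty(\rho)}$, and
\begin{equation}\label{val}
(q+1)\,\nu_\infty(\rho)\leq w,
\end{equation}
with equality only if $\rho$ is a constant times a power of $h$.

\subsection{The family $(x_k)_{k\geq0}$.}

Comparing recursions and initial values, we see that $x_k=-g_kE-h_k$ for some $h_k\in C[g,h]$. Hence $x_k$ has depth $1$ and degree $q^k$.

\begin{Lemma}
For all $k\geq0$,
\begin{equation}\label{Aexp}
x_k=(-1)^{k+1}L_k\sum_{a\text{\rm\ monic}}a\,u(az)^{q^k}.
\end{equation}
Thus $x_k$ lies in $C[[u^{q^k}]]$, and its first term is $(-1)^{k+1}L_ku^{q^k}$.
\end{Lemma}

\begin{proof}
For $k=0$ this is the series for $E$. For $k\geq1$ we have $x_k=D_1g_k$. Indeed, $D_1g=x_1$ and $D_1\Delta=x_0\Delta$, so that $g_2=g^{q+1}-[1]\Delta$ has derivative $x_2$. From then on the coefficients of (\ref{rec}) are $p$-th powers, which $D_1$ kills. Differentiating the series for $g_k$ now gives
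$$x_k=(-1)^kL_k\sum_{a\neq0}a\sum_{b\in A}\bigl(\tpi(az+b)\bigr)^{-q^k}=(-1)^kL_k\sum_{a\neq0}a\,u(az)^{q^k}.$$
The last summand does not change when $a$ is multiplied by an element of $\FF_q^\times$, and $q-1=-1$ in $C$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T1}.}

Let $f=\alpha E+\beta$ be a form in $\qm^{\leq1}_{q^k+1,1}$, with $\alpha,\beta\in C[g,h]$ and $\nu=\nu_\infty(f)\geq1$. Choose $j$ with $\nu<q^j\leq q\nu$. The variable $E$ cancels in $g_jf+\alpha x_j$, which is therefore modular, of weight $q^k+q^j$. Its order is exactly $\nu$, because $\nu_\infty(g_j)=0$ and $\nu_\infty(x_j)>\nu$. By (\ref{val}),
$$(q+1)\nu\leq q^k+q^j\leq q^k+q\nu.$$
Hence $\nu\leq q^k=\nu_\infty(x_k)$.\qed

\medskip

An extremal form is unique up to a scalar, since two independent forms of the same order have a combination of higher order.

\subsection{The family $(\xi_k)_{k\geq0}$.}

We have $[k]^q\Delta^{q^k}x_{k-1}^q=g^{q^{k+1}}x_k^q-x_{k+1}^q$. This is the $q$-th power of (\ref{rec}) if $k\geq1$, and a direct check if $k=0$. Therefore
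\begin{equation}\label{xi}
\begin{split}
\Delta^{q^k}\xi_k&=x_{k+1}\bigl(g^{q^{k+1}}x_k^q-x_{k+1}^q\bigr)-[k+1]\Delta^{q^k}x_k^{q+1}\\
&=x_k^qx_{k+2}-x_{k+1}^{q+1}.
\end{split}
\end{equation}

\begin{Proposition}\label{Pxi}
The form $\xi_k$ has depth $q+1$, degree $(q+1)q^k$ and order $(q^2+1)q^k$. It is irreducible in $\qm$.
\end{Proposition}

\begin{proof}
The coefficient of $E^{q+1}$ in $\xi_k$ has constant term $-[1]$. This is clear for $k=0$, and for $k\geq1$ it is the identity $[k]^q-[k+1]=-[1]$. This gives the depth and the degree, and shows that $h\nmid\xi_k$.

By (\ref{Aexp}), both terms in the last line of (\ref{xi}) have order $q^{k+2}+q^{k+1}$. Their leading coefficients differ by
$$L_k^qL_{k+2}-L_{k+1}^{q+1}=L_k^qL_{k+1}\bigl([k+2]-[k+1]^q\bigr)=[1]L_k^qL_{k+1}\neq0.$$
Subtracting $\nu_\infty(\Delta^{q^k})=(q-1)q^k$ gives the order.

For irreducibility, let $S$ be a new variable. For $f\in\qm$ of degree $l$ in $E$, put $f^*=S^lf(E/S,g,h)$. The linear forms $U=x_k^*$ and $V=x_{k+1}^*$ in $E,S$ have determinant
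$$g_kh_{k+1}-g_{k+1}h_k=g_{k+1}x_k-g_kx_{k+1}.$$
This is modular of weight $(q+1)q^k$ and order $q^k$, so it lies in $C^\times h^{q^k}$ by (\ref{val}). Hence $U,V$ can replace $E,S$ as variables in the ring
$$R=C[g,h,h^{-1},E,S]=C[g,h,h^{-1},U,V].$$
In these variables, the first line of (\ref{xi}) reads
$$\Delta^{q^k}\xi_k^*=[k+1]U^{q+1}\,h^{(q-1)q^k}+V\bigl(g^{q^{k+1}}U^q-V^q\bigr).$$
View the right-hand side as a polynomial in $h$ over $C[g,U,V]$. Its two non-zero coefficients are coprime, and Eisenstein's criterion applies at the prime $V$. So it is irreducible in $C[g,h,U,V]$, and stays so in $R$. Thus $\xi_k^*$ is irreducible in $R$.

If now $\xi_k=f_1f_2$ in $\qm$, then $\xi_k^*=f_1^*f_2^*$, and one factor is a unit of $R$, that is, a constant times a power of $h$. Since $h\nmid\xi_k$, that factor is constant.
\end{proof}

Let $f$ be a form of weight $w$ and depth $l$, not divisible by $\xi_k$. By Proposition \ref{Pxi}, the resultant $\rho=\mathrm{Res}_E(f,\xi_k)\in C[g,h]$ is non-zero. It lies in the ideal $(f,\xi_k)$ of $\qm$. The resultant of two forms of weights $w,w'$ and depths $l,l'$ has weight $l'(w-2l)+l(w'-2l')+2ll'$, by its expression in terms of leading coefficients and differences of roots. So $\rho$ has weight $(q+1)(w+l(q^k-1))$, and (\ref{val}) gives
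\begin{equation}\label{res}
\min\bigl\{\nu_\infty(f),\,(q^2+1)q^k\bigr\}\leq\nu_\infty(\rho)\leq w+l(q^k-1).
\end{equation}

\subsubsection{Proof of Theorem \ref{T2}.}

Let $f$ be a form of weight $(q+1)(q^k+1)$ and depth $\leq q+1$, not proportional to $\xi_k$. Then $\xi_k\nmid f$, as the weights are equal. The right-hand side of (\ref{res}) is at most $2(q+1)q^k$, which is less than $(q^2+1)q^k$ when $q\geq3$. Hence $\nu_\infty(f)<\nu_\infty(\xi_k)$.\qed

\subsubsection{Proof of Theorem \ref{T3}.}

We may assume that $d=w-l\geq1$. Choose $k$ with $d<q^k\leq qd$. Then $\xi_k\nmid f$, because $d(\xi_k)>d$. The right-hand side of (\ref{res}) equals $d+lq^k$, which is less than $(q^2+1)q^k$. Hence $\nu_\infty(f)\leq d+lq^k\leq(ql+1)d$.\qed

\section{Differential extremality.}\label{diff}

Since $e_{\mathcal C}$ is additive, $u(z-X/\tpi)=u/(1-u\,e_{\mathcal C}(X))$. On $u$-expansions, the Taylor map $\T(f)=\sum_n(D_nf)X^n$ is the substitution of this series for $u$. It therefore extends to a ring homomorphism $C((u))\to C((u))[[X]]$, with $D_1=u^2\,d/du$.

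Let $n$ be a power of $p$. As $C$ is perfect, $C((u^n))$ is the field of $n$-th powers in $C((u))$, and $\ker D_1=C((u^p))$. For $G\in C((u))$ we have
\begin{equation}\label{frob}
\T(G^n)=\T(G)^n\equiv G^n+(D_1G)^nX^n\pmod{X^{n+1}}.
\end{equation}

Let $c_i(d)\in\FF_p$ be the coefficient of $X^i$ in $(1-X)^{-d}$. If $d=p^jd'$ with $p\nmid d'$, this series begins $1+d'X^{p^j}$. It follows that, for $n$ a power of $p$,
\begin{equation}\label{binom}
c_i(d_1)=c_i(d_2)\ \text{ for all }i<n\quad\Longleftrightarrow\quad d_1\equiv d_2\pmod n.
\end{equation}

The following lemma is proved in Section \ref{tools}.

\begin{Lemma}\label{Ltools}
{\rm(i)} If $f$ is a form of depth $l$ and $\alpha$ is its coefficient of $E^l$, then the coefficient of $E^{l+n}$ in $D_nf$ is $c_n(d(f))\,\alpha$.

{\rm(ii)} For all $n,s\geq0$, $h^s$ divides $D_n(h^s)$ in $\qm$.
\end{Lemma}

We can now prove (\ref{cong}), together with a criterion which bounds $\epsilon_D$ from below.

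\begin{Proposition}\label{key}
Let $f$ be a form, let $r\geq0$, and put $P=p^r$.

{\rm(a)} If $f\in h^sC((u^P))$ for some $s\geq0$, then $\epsilon_D(f)\geq r$.

{\rm(b)} If $\epsilon_D(f)\geq r$, then $(q+1)\nu_\infty(f)\equiv d(f)\pmod P$.
\end{Proposition}

\begin{proof}
If $f=h^sG^n$, with $n$ a power of $p$ and $G\in C((u))$, then (\ref{frob}) gives
\begin{equation}\label{B}
B:=\frac{D_nf}{f}-\frac{D_n(h^s)}{h^s}=\Bigl(\frac{D_1G}{G}\Bigr)^n.
\end{equation}

(a) For each power $n<P$ of $p$, we can write $f=h^sG^n$ with $G\in C((u^p))$. Then $B=0$, and $D_nf/f\in\qm$ by Lemma \ref{Ltools}(ii).

(b) Choose $s\geq0$ with $(q+1)s\equiv d(f)\pmod P$. It is enough to show that $f/h^s$ is a $P$-th power in $C((u))$, for then $\nu_\infty(f)\equiv s\pmod P$. If it is not, write $f=h^sG^n$, where $n<P$ is a power of $p$ and $G$ is not a $p$-th power. Then $D_1G\neq0$, so $B\neq0$.

Both quotients in the definition of $B$ lie in $\qm$, by the hypothesis and Lemma \ref{Ltools}(ii). They have weight $2n$ and type $n$, so $B$ is a form of weight $2n$, of some depth $\lambda\leq n$. By Lemma \ref{Ltools}(i), its coefficient of $E^n$ is $c_n(d(f))-c_n((q+1)s)$. This is zero by (\ref{binom}), because $n<P$. Hence $\lambda<n$.

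Since $B$ is an $n$-th power in $C((u))$, we have $D_iB=0$ for $0<i<n$. Lemma \ref{Ltools}(i), applied to $B$, gives $c_i(2n-\lambda)=0$ for these $i$. By (\ref{binom}), $n$ divides $2n-\lambda$, so $\lambda=0$.

Thus $B$ is modular of weight $2n$. But $D_1G/G=u^2G^{-1}\,dG/du$ vanishes at $u=0$, so $\nu_\infty(B)\geq n$. This contradicts (\ref{val}), as $q+1>2$.
\end{proof}

\begin{Remark}
The proof of (b) shows that $f/h^{\nu_\infty(f)}\in C[[u^P]]$. So for every $q$, a form with $\epsilon_D(f)=\infty$ is a constant times a power of $h$, and it then divides all its hyperderivatives. Compare \cite[Theorem 3]{BP1}, which assumes $q\neq2,3$.
\end{Remark}

\subsection{Proof of Theorem \ref{T4}.}

By (\ref{rec}) and (\ref{Aexp}),
$$[k+1]\,h^{(q-1)q^k}x_k=x_{k+2}-g^{q^{k+1}}x_{k+1}\in C[[u^{q^{k+1}}]].$$
Hence
\begin{equation}\label{xh}
x_k\in h^{q^k}C((u^{q^{k+1}})),
\end{equation}
and $\epsilon_D(x_k)\geq(k+1)e$ by Proposition \ref{key}(a). Part (b) gives equality, since $(q+1)\nu_\infty(x_k)-d(x_k)=q^{k+1}$.

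Let $f$ be a form of weight $q^k+1$, type $1$ and depth $1$, with $\epsilon_D(f)\geq(k+1)e$. By (b),
$$(q+1)\nu_\infty(f)\equiv q^k\equiv(q+1)q^k\pmod{q^{k+1}}.$$
So $\nu_\infty(f)\equiv q^k\pmod{q^{k+1}}$, which forces $\nu_\infty(f)\geq q^k$. By Theorem \ref{T1}, $f$ is proportional to $x_k$.\qed

\subsection{Proof of Theorem \ref{T5}.}

Put $Q=q^{k+2}$. By (\ref{xh}), both $x_k^q$ and $x_{k+1}$ lie in $h^{q^{k+1}}C((u^Q))$. By (\ref{Aexp}), both $x_{k+2}$ and $x_{k+1}^q$ lie in $C((u^Q))$. The last line of (\ref{xi}) therefore shows that $\xi_k\in h^{q^k}C((u^Q))$. Since $(q+1)\nu_\infty(\xi_k)-d(\xi_k)=(q+1)Q$, Proposition \ref{key} gives $\epsilon_D(\xi_k)=(k+2)e$.

Let $q\geq3$, and let $f$ have the weight, type and depth of $\xi_k$, with $\epsilon_D(f)\geq(k+2)e$. As $d(f)=(q+1)q^k$, Proposition \ref{key}(b) gives $\nu_\infty(f)\equiv q^k\pmod Q$. The value $q^k$ itself is impossible, because $f$ has type $2$ and $q^k\equiv1\not\equiv2\pmod{q-1}$. Hence $\nu_\infty(f)\geq q^k+Q=\nu_\infty(\xi_k)$. By Theorem \ref{T2}, $f$ is proportional to $\xi_k$.\qed

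\section{Differential tools.}\label{tools}

We prove Lemma \ref{Ltools}, following \cite[Propositions 3.1 and 3.6]{BP1}. For a form $f$ of weight $w$, type $m$ and depth $l$, write
$$P_f(Y)=f(E+Y,g,h)=\sum_{i=0}^lf_iY^i,$$
so that $f_l$ is the coefficient of $E^l$ in $f$. Let $\gamma\in\mathbf{GL}_2(A)$ have bottom row $(a,b)$, and put $J=az+b$ and $y=-a/(\tpi J)$. The modularity of $g,h$ and the functional equation $E(\gamma z)=J^2(\det\gamma)^{-1}(E(z)+y)$ \cite[(8.4)]{Ge} give
\begin{equation}\label{fe}
f(\gamma z)=J^w(\det\gamma)^{-m}P_f(y).
\end{equation}

For small $X$, replace $z$ by $z-X/(\tpi(1-yX))$. This changes
$$J\ \text{ into }\ \frac{J}{1-yX},\qquad y\ \text{ into }\ y(1-yX),\qquad\gamma z\ \text{ into }\ \gamma z-\frac{\det\gamma}{J^2}\,\frac{X}{\tpi}.$$
Expand both sides of (\ref{fe}) by Taylor's formula, and apply (\ref{fe}) to each $D_nf$ on the left. After cancelling $J^w(\det\gamma)^{-m}$, we obtain the case $Y=y$ of
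\begin{equation}\label{gen}
\sum_{n\geq0}P_{D_nf}(Y)X^n=\sum_{i=0}^l\sum_{j\geq0}(D_jf_i)\,Y^iX^j(1-YX)^{i-j-w}.
\end{equation}
For fixed $z$, the number $y$ takes infinitely many values as $\gamma$ varies. So (\ref{gen}) holds identically in $Y$.

(i) On the left of (\ref{gen}), the coefficient of $Y^{l+n}X^n$ is the coefficient of $E^{l+n}$ in $D_nf$. On the right, only $i=l$, $j=0$ contributes to this monomial, and the contribution is $c_n(w-l)f_l$.

(ii) Take $f=h$. By (\ref{gen}), the coefficients of $P_{D_nh}$ are scalar multiples of the $D_jh$. These vanish at $u=0$, since $\T(u)$ is divisible by $u$. Write $D_nh=\sum_i\beta_iE^i$ with $\beta_i\in C[g,h]$. Setting $u=0$ in $P_{D_nh}=\sum_i\beta_i(E+Y)^i$ shows that every $\beta_i$ vanishes at infinity, and so is divisible by $h$. Hence $\T(h)\in h\,\qm[[X]]$, and $\T(h^s)=\T(h)^s\in h^s\qm[[X]]$.\qed

\end{document}
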